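\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Generating pairs with a prescribed generator]
{Generating the mapping class group by two elements, one of them prescribed}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Korkmaz showed that the mapping class group of a closed orientable surface of genus $g\geq 2$ is generated by a Dehn twist and an element of order $4g+2$. We find the least possible order in every genus: it is $2g+1$, $2g+2$ or $2g+4$, according to the residue of $g$ modulo $6$. We also prove that every nontrivial periodic element other than a hyperelliptic involution belongs to a generating pair. On the other hand, for $g\geq 4$ there are normal generators which belong to no generating pair.
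\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ be a closed connected oriented surface of genus $g\geq 2$. We write $\Mod_g$ for its mapping class group and $\Mod_g^*$ for the extended group, in which the orientation may be reversed. The mapping class groups of the surfaces of genus $g$ with one marked point and with one boundary component are written $\Mod_{g,1}$ and $\Mod_g^1$. There are surjections $\Mod_g^1\to\Mod_{g,1}\to\Mod_g$, and the kernel of the first is generated by the boundary twist.

Humphries~\cite{H} found $2g+1$ Dehn twists generating $\Mod_g$ and showed that fewer do not suffice. Johnson~\cite{J} extended this generating set to $\Mod_g^1$. Wajnryb~\cite{W} gave the first generating pair. Korkmaz~\cite{K} then proved that $\Mod_g^1$ is generated by a Dehn twist and one more element, whose image in $\Mod_{g,1}$ and in $\Mod_g$ has order $4g+2$. Many other generating pairs of $\Mod_g$ have been constructed since; see the survey~\cite{APY}. They include two elements of order $g$ for $g\geq 6$ (Yildiz~\cite{Yi}), two pseudo-Anosov elements (Hirose and Monden~\cite{HM}), and pairs in which Korkmaz's Dehn twist is replaced by a root of it (Yang~\cite{Ya}). As far as we know, the order $4g+2$ has not been lowered when the other generator is a Dehn twist.

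Our first result lowers it as far as possible. Put
\[
\nu(g)=\begin{cases}
2g+1 & \text{if } g\not\equiv 1 \pmod 3,\\
2g+2 & \text{if } g\equiv 4 \pmod 6,\\
2g+4 & \text{if } g\equiv 1 \pmod 6.
\end{cases}
\]
We prove that \emph{for every $g\geq 2$, the least order of an element which generates $\Mod_g$ together with a Dehn twist is $\nu(g)$}, and that the same holds for $\Mod_{g,1}$ (Theorems~\ref{upper} and~\ref{lower}). In particular, Humphries' minimum is attained by a single orbit of a symmetry of order $2g+1$ exactly when $g\not\equiv 1\pmod 3$.

Next we ask which elements, besides Dehn twists, may be prescribed as one of two generators. For $g\geq 3$ the group $\Mod_g$ is perfect, so such an element must generate it normally. Lanier and Margalit~\cite{LM} proved that, for $g\geq 3$, an element $F$ is a normal generator if it moves some curve $c$ to a disjoint curve such that $c\cup F(c)$ does not separate. They also proved that all nontrivial periodic elements except the hyperelliptic involutions are normal generators. We show that \emph{all of these elements belong to generating pairs}, already for $g\geq 2$ (Theorems~\ref{criterion} and~\ref{periodic}).

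This suggests that every normal generator might belong to a generating pair. In the last section we show that \emph{this is false for every $g\geq 4$} (Theorem~\ref{counter}). We do not settle this last question for $g=3$.

\section{Preliminaries}

Curves are simple and closed, and curves and diffeomorphisms are usually identified with their isotopy classes. We write $T_c$ for the right Dehn twist about $c$, so that $FT_cF^{-1}=T_{F(c)}^{\pm1}$. Elements of the mapping class group $\Mod(W)$ of a compact surface $W$ fix the boundary pointwise. When a group $G$ of mapping classes is given, we call a curve $c$ \emph{good} if $T_c\in G$, and a subsurface $W$ \emph{full} if $G$ contains the image of $\Mod(W)$. The group $G$ permutes the good curves.

We use the change of coordinates principle and the following standard facts; see~\cite{FM}.

(a) Let $W$ have genus $\gamma\geq 2$ and at most one boundary component. Let $a_1,\ldots,a_{2\gamma}$ be a chain: consecutive curves meet once and the others are disjoint. Let $b$ be a boundary component of a regular neighborhood of $a_1\cup a_2\cup a_3$. Then the twists about $b,a_1,\ldots,a_{2\gamma}$ generate $\Mod(W)$ \cite{H,J}. The curve $b$ meets only $a_4$, and $a_1,a_3,b$ bound a pair of pants. For $\gamma=1$ the twists about $a_1,a_2$ generate.

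(b) If $W$ has genus at least two, then $\Mod(W)$ is generated by the twists about nonseparating curves, and these are all conjugate.

(c) Let $\widehat W$ be obtained by capping a boundary component $\delta$ of $W$ with a disc centered at $P$, and suppose that $\chi(\widehat W)<0$. The kernel $\Pi$ of $\Mod(W)\to\Mod(\widehat W)$ satisfies $\Pi/\langle T_\delta\rangle\cong\pi_1(\widehat W,P)$. A simple loop at $P$ corresponds to $(T_yT_{y'}^{-1})^{\pm1}$, where $y$ and $y'$ are obtained by pushing the loop off the disc to its two sides. In particular, $T_yT_{y'}^{-1}\in\Pi$ whenever $y,y',\delta$ bound a pair of pants.

We shall enlarge full subsurfaces one band at a time. The same idea underlies the assemblages of Calderon and Salter~\cite{CS}.

\begin{lemma}\label{band}
Let the oriented surface $W'$ be obtained from a connected surface $W$ by attaching a band. Let $x$ be a curve which runs through the band once, and suppose that the arc $x\cap W$ does not separate $W$. If $W'$ has genus at least two, or if $W$ is a pair of pants, then $\Mod(W')$ is generated by $T_x$ and the image of $\Mod(W)$.
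\end{lemma}

\begin{proof}
Let $G$ be the subgroup in question. The group $\Mod(W)$ is transitive on the nonseparating arcs with given endpoints, so $G$ does not depend on the choice of $x$.

Suppose first that both ends of the band lie on the same boundary component. Then $W$ has genus at least two. Let $\delta$ be one of the two new boundary components. Capping $\delta$ gives a surface $\widehat W'$ which is $W$ with a disc attached along a boundary arc. Hence $\Mod(W')=\Pi\cdot\Mod(W)$, with $\Pi$ as in (c). Closing up $x\cap W$ along $\delta\cap W$ gives a curve $x'\subset W$ such that $x,x',\delta$ bound a pair of pants. The element $T_xT_{x'}^{-1}\in G$ corresponds to the loop defined by $x\cap W$. Since $W$ has positive genus, the loops defined by all nonseparating arcs with these endpoints generate $\pi_1(\widehat W',P)$. Thus $G\langle T_\delta\rangle=\Mod(W')$. As $T_\delta$ is central, $G$ is normal, and $G=\Mod(W')$ by (b).

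Suppose now that the band joins two different boundary components. The pair $(W',W)$ is then determined by the genus $\gamma$ and the number $k$ of boundary components of $W'$. If $\gamma\geq 2$, we may take for $W'$ the regular neighborhood of a chain $a_1,\ldots,a_{2\gamma}$ and of $k-1$ further parallel copies of $a_1$. For $W$ we take the neighborhood of all these curves except $x=a_{2\gamma}$. By (a) and $k-1$ applications of the first case, $\Mod(W')$ is generated by the twists about these curves and $b$. All of them except $x$ lie in $W$.

Finally, if $W$ is a pair of pants, then $W'$ is the neighborhood of a chain $a_1,x,a_3$. Its group is generated by the twists about these curves and about its boundary components $\delta_1,\delta_2$. We may assume that $W$ is bounded by $a_1,a_3,\delta_1$. The chain relation $(T_{a_1}T_xT_{a_3})^4=T_{\delta_1}T_{\delta_2}$ gives $T_{\delta_2}\in G$.
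\end{proof}

The arc $x\cap W$ is certainly nonseparating if the band lowers the number of boundary components, or if $x$ meets some curve of $W$ exactly once.

A \emph{ribbon graph} is a graph with a counterclockwise cyclic order of the edges at each vertex. It thickens to an oriented surface, in which its cycles are curves. We call a subgraph full if its thickening is full. Adding to a subgraph a path which meets it only at its ends attaches a band to the thickening. The cycle formed by two edges $e,e'$ with the same endpoints is written $[e,e']$. We record an elementary fact.

\begin{lemma}\label{theta}
Consider a ribbon graph formed by three internally disjoint paths between two vertices. If the cyclic orders of the paths at the two vertices are opposite, the thickening is a pair of pants bounded by the three cycles. If they are equal, any two of the three cycles meet once, and if two are good then so is the third.
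\end{lemma}

\begin{proof}
The first graph is planar. The second thickens to a one-holed torus, in which the three cycles have the form $x$, $y$ and $T_x^{\pm1}(y)$, with $x$ and $y$ meeting once.
\end{proof}

\section{Generating by a Dehn twist and an element of order $\nu(g)$}

We define a bipartite ribbon graph $\Gamma(n;\alpha,\beta)$ with edges $e_j$, $j\in\Z/n$. Its white vertices are the cosets of $\langle\alpha\rangle$ in $\Z/n$, its black vertices are the cosets of $\langle\beta\rangle$, and $e_j$ joins the two cosets containing $j$. The successor of $e_j$ is $e_{j+\alpha}$ at its white end and $e_{j+\beta}$ at its black end. The thickening has $\gcd(n,\alpha+\beta)$ boundary components, and its Euler characteristic is $\gcd(n,\alpha)+\gcd(n,\beta)-n$. The shift $e_j\mapsto e_{j+1}$ induces a diffeomorphism of order $n$.

For odd $m\geq 3$, let $\Theta_m$ be the ribbon graph with two vertices joined by edges $f_j$, $j\in\Z/m$, where $f_j$ occupies position $j$ at the first vertex and position $2j$ at the second. Positions are counted counterclockwise, modulo $m$.

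\begin{lemma}\label{core}
Suppose that $\Theta_m$ is a subgraph of a ribbon graph and that the cycles $[f_j,f_{j+1}]$ are good. Then all cycles of $\Theta_m$ are good. If $m\geq 5$, then $\Theta_m$ is full and its thickening has genus at least two.
\end{lemma}

\begin{proof}
Write $m=2k+1$. The edges $f_i,f_{i+1},\ldots,f_{i+k}$ have the same cyclic order at both vertices. By Lemma~\ref{theta} and induction on $l$, the cycle $[f_i,f_{i+l}]$ is good for $1\leq l\leq k$. These are all the cycles of $\Theta_m$.

Let $k\geq 2$. At the second vertex, $f_0,f_k,f_{k+1}$ have positions $0,2k,1$. So they span a pair of pants, which is full because its boundary curves are good. Add $f_1$ and then $f_{k+2}$. The two cyclic orders become
\[
(f_0,f_1,f_k,f_{k+1},f_{k+2})\quad\text{and}\quad(f_0,f_{k+1},f_1,f_{k+2},f_k).
\]
This is a copy of $\Gamma(5;1,3)$, which has genus two and one boundary component. Hence each of the two bands lowered the number of boundary components, and this subgraph is full by Lemma~\ref{band}.

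Now add the missing edges $f_j$, $2\leq j<m$, in increasing order. The good cycle $[f_{j-1},f_j]$ meets $[f_{j-2},f_{j-1}]$ once, so Lemma~\ref{band} applies at each step.
\end{proof}

\begin{theorem}\label{upper}
For every $g\geq 2$, the group $\Mod_g^1$ is generated by a Dehn twist and an element $R$ whose images in $\Mod_{g,1}$ and $\Mod_g$ have order $\nu(g)$. In particular, each of these two groups is generated by a Dehn twist and an element of order $\nu(g)$.
\end{theorem}

\begin{proof}
Let $n=\nu(g)$. In each case we give a graph $\Gamma=\Gamma(n;\alpha,\beta)$ whose thickening has genus $g$ and one boundary component, and a cycle $d_0$ in it. After an isotopy in a collar of the boundary, the shift defines $R\in\Mod_g^1$. Its images have order $n$, because a nontrivial diffeomorphism of $\Sigma_g$ of finite order is not isotopic to the identity. Let $G=\langle R,T_{d_0}\rangle$. All the curves $d_j=R^j(d_0)$ are good, and we must show that $\Gamma$ is full.

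\smallskip
\emph{Suppose first that $g\not\equiv1\pmod 3$.} Take $\Gamma=\Gamma(2g+1;1,g+1)$ and $d_0=[e_0,e_1]$. There are two vertices and $\gcd(2g+1,g+2)=\gcd(3,g+2)=1$ boundary component, so the genus is $g$. This graph is $\Theta_{2g+1}$, and Lemma~\ref{core} applies.

\smallskip
\emph{Suppose next that $g\equiv4\pmod 6$.} Then $m=g+1$ is odd and at least $5$. Take $\Gamma=\Gamma(2m;1,m+1)$ and $d_0=[e_0,e_2]$. There are three vertices and $\gcd(2m,m+2)=1$ boundary component, so the genus is $g$. At its black end, $e_j$ has position $j$ modulo $m$. Hence the edges $f_j=e_{2j}$ form a copy of $\Theta_m$, which is full by Lemma~\ref{core}.

Add the closed path $d_1=[e_1,e_3]$, which meets $d_0$ once, at the white vertex. Then add $e_5,e_7,\ldots,e_{2m-1}$ in turn. When $e_j$ is added, the good cycle $d_{j-2}$ passes through it and meets $d_{j-4}$ once, just as $d_2$ meets $d_0$ in $\Theta_m$. By Lemma~\ref{band}, $\Gamma$ is full.

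\smallskip
\emph{Suppose finally that $g\equiv1\pmod 6$.} Write $g=3m-2$ with $m\geq 3$ odd, and take $\Gamma=\Gamma(6m;3m+1,3)$. There are two white vertices $u_0,u_1$, three black vertices $v_0,v_1,v_2$, and $\gcd(6m,3m+4)=1$ boundary component. So the genus is $g$. The edge $e_j$ joins $u_{j\bmod 2}$ to $v_{j\bmod 3}$. At its white end it has position $j$ modulo $3m$, while at a black vertex the edges appear in the order of their indices. Let $p_j=e_j\cup e_{j+3}$, a path between $u_0$ and $u_1$, and let $d_j=p_j\cup p_{j+1}$.

The paths $p_0,p_1,p_2$ have positions $0,4,2$ at $u_0$ and $3,1,5$ at $u_1$. These cyclic orders are equal. Since $d_0$ and $d_1$ are good, Lemma~\ref{theta} shows that $p_0\cup p_2$ is good. It also shows that $d_0$ meets $d_1$ once.

Let $q$ be the path $e_2,e_5,e_3$ from $u_0$ to $v_0$. The cycles $e_0\cup q=p_0\cup p_2$ and $q\cup e_6=d_2$ are good. The paths $e_0,q,e_6$ begin with $e_0,e_2,e_6$ at $u_0$ and end with $e_0,e_3,e_6$ at $v_0$, again in equal cyclic orders. Hence $[e_0,e_6]$ is good, and so are its shifts. The edges $f_j=e_{6j}$ form a copy of $\Theta_m$ with first vertex $v_0$ and second vertex $u_0$. By Lemma~\ref{core}, all its cycles are good.

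Put $s=3m+3$, a multiple of $6$. The edges $e_0,e_6,e_s$ have positions $0,6,3$ at $u_0$, so they span a full pair of pants. Add the path $q$, using the good cycle $d_2$, and then the path $p_1$, using the good cycle $d_1$. The resulting subgraph has edges $e_0,\ldots,e_6,e_s$, with cyclic orders
\[
(0\;2\;s\;4\;6)(1\;3\;5)\quad\text{and}\quad(0\;3\;6\;s)(1\;4)(2\;5)
\]
at the white and black vertices. Applying the first permutation and then the second gives the single cycle $(0\;5\;4\;s\;1\;6\;3\;2)$. So the thickening has one boundary component and genus two. Each of the two bands therefore lowered the number of boundary components, and the subgraph is full by Lemma~\ref{band}.

Add the remaining edges $e_j$, $7\leq j<6m$, $j\neq s$, in increasing order. The good cycle $d_{j-4}$ consists of $e_j$ and earlier edges, and it meets $d_{j-5}$ once. By Lemma~\ref{band}, $\Gamma$ is full.
\end{proof}

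\section{The order $\nu(g)$ is minimal}

Humphries obtained his lower bound from an invariant modulo $2$. We argue in a similar way, with the winding number functions of Humphries and Johnson~\cite{HJ} taken modulo $2$ or $3$.

Let $\omega\neq0$ be a meromorphic $1$-form for some complex structure on $\Sigma_g$, and suppose that the orders of all its zeros and poles are divisible by $p$. For an oriented curve $c$ avoiding these points, let $\phi(c)\in\Z/p$ be the winding number of $\omega(c'(t))$ about $0$. By the assumption on the orders, $\phi(c)$ depends only on the isotopy class of $c$. We have
\begin{equation}\label{linear}
\phi(T_d(c))=\phi(c)+\langle c,d\rangle\,\phi(d),
\end{equation}
where the sign of the intersection number is fixed by $[T_d(c)]=[c]+\langle c,d\rangle[d]$. If $c_1,c_2,c_3$ form the oriented boundary of a pair of pants, the Poincar\'e--Hopf theorem gives
\begin{equation}\label{pants}
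\phi(c_1)+\phi(c_2)+\phi(c_3)=-1.
\end{equation}
Both formulas remain true if a class in $H^1(\Sigma_g;\Z/p)$ is added to $\phi$.

\begin{theorem}\label{lower}
Let $g\geq 2$. If $\Mod_g$ or $\Mod_{g,1}$ is generated by a Dehn twist and an element of finite order $n$, then $n\geq\nu(g)$.
\end{theorem}

\begin{proof}
It suffices to treat $\Mod_g$. Let $\Mod_g=\langle T_d,R\rangle$, and realize $R$ as a conformal automorphism of order $n$. The curve $d$ is nonseparating, since $\mathrm{Sp}(2g,\Z)$ is not cyclic. The span of the classes $R^j[d]$ is invariant under $R$ and $T_d$, so it is all of $H_1(\Sigma_g;\Z)$. Consequently the eigenvalues of $R$ on homology are $2g$ distinct $n$-th roots of unity. They differ from $\pm1$, because the eigenspaces for $\pm1$ are symplectic and hence have even dimension. This gives $n\geq 2g+1$.

If $n=2g+3$, then exactly two nontrivial $n$-th roots of unity fail to be eigenvalues. They have odd order and form a Galois invariant set, so they are cube roots of unity. Thus $3\mid g$, and then $n\geq\nu(g)$. It remains to exclude two cases:
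\begin{itemize}
\item $n=2g+1$ with $g\equiv1\pmod3$, where we put $k=1$ and $p=3$;
\item $n=2g+2$ with $g$ odd, where we put $k=2$ and $p=2$.
\end{itemize}

In both cases the characteristic polynomial of $R$ is $(t^n-1)/(t^k-1)$. Its value $n/k$ at $t=1$ is divisible by $p$. So there is a nonzero $R$-invariant class $\xi\in H^1(\Sigma_g;\Z/p)$. Since the classes $R^j[d]$ span, $\xi(d)\neq0$.

The quotient $\Sigma_g/\langle R\rangle$ is a sphere, as $1$ is not an eigenvalue. By the Lefschetz formula, a nontrivial power $R^j$ has $2+k$ fixed points if $k\mid j$, and two otherwise. Hence there are exactly three branch points, with $1$, $1$ and $k$ preimages. Placing them at $0,1,\infty$, we identify $\Sigma_g$ with the Riemann surface of
\[
y^n=x^a(x-1)^b,\qquad \gcd(a,n)=\gcd(b,n)=1,\quad \gcd(a+b,n)=k,
\]
where $R$ multiplies $y$ by a root of unity. The form
\[
\omega=\frac{y\,dx}{x(x-1)}
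\]
has orders $a-1$, $b-1$ and $(n-a-b)/k-1$ over $0$, $1$ and $\infty$, and it has no other zeros or poles.

If $p=3$, none of $a,b,a+b$ is divisible by $3$. Replacing $y$ by $1/y$ if necessary, we may assume that $a\equiv b\equiv1\pmod3$. If $p=2$, then $a$ and $b$ are odd, $4\mid n$, and $a+b\equiv2\pmod4$. In both cases all the orders of $\omega$ are divisible by $p$. The associated function $\phi$ is $R$-invariant, because $R^*\omega$ is a constant multiple of $\omega$.

Add a multiple of $\xi$ to $\phi$ so as to obtain an $R$-invariant function $\phi'$ with $\phi'(d)=0$. By \eqref{linear} it is invariant under $T_d$, hence under $\Mod_g$. So it vanishes on every oriented nonseparating curve. This contradicts \eqref{pants}, applied to a pair of pants with three nonseparating boundary curves.
\end{proof}

\section{Generating by a prescribed element and a root of a Dehn twist}

Let us say that $F\in\Mod_g^*$ \emph{displaces} a curve $c$ if $c$ and $F(c)$ are disjoint and their union does not separate $\Sigma_g$. For disjoint $c$ and $F(c)$, this holds exactly when they are not homologous modulo $2$.

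Margalit and Schleimer~\cite{MS} discovered that a nonseparating Dehn twist has roots of degree $2g-1$. We build one from a rotation, by the method of McCullough and Rajeevsarathy~\cite{MR}. It is chosen so that a single orbit of twists produces the pushing subgroup $\Pi$ of (c). For an earlier use of pushing subgroups in generation problems, see Salter~\cite{S}.

\begin{theorem}\label{criterion}
Let $g\geq 2$ and suppose that $F\in\Mod_g^*$ displaces a curve $c$. Then there is $H\in\Mod_g$ with $H^{2g-1}=T_c$ such that $\langle F,H\rangle$ is $\Mod_g$ if $F$ preserves orientation, and $\Mod_g^*$ otherwise.
\end{theorem}

\begin{proof}
Let $n=2g-1$ and $\zeta=e^{2\pi i/n}$. The Riemann surface $X$ of $w^2=1-x^n$ has genus $g-1$. It has two points $P,P'$ over $x=0$ and one point $\infty$ at infinity. The automorphism $\rho(x,w)=(\zeta^2x,w)$ has odd order $n$, so it multiplies the local coordinate $z=x^{-1/2}$ at $\infty$ by $\zeta^{-1}$.

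Let $W$ be the complement of small invariant open discs about $P$ and $\infty$. Attach an annulus $(\mathbb R/\Z)\times[0,1]$ with coordinates $(s,t)$, by $2\pi s=-\arg z$ at $t=0$ and by $2\pi s=\arg x$ at $t=1$. The result is a closed oriented surface of genus $g$. Extend $\rho$ over the annulus by
\[
(s,t)\mapsto\Bigl(s+\frac{1+t}{n},\,t\Bigr).
\]
The $n$-th power of the extension is a right or left twist about the core $c_0$ of the annulus. Let $H$ be the extension or its inverse, so that $H^n=T_{c_0}$.

Let $r_j\subset X$ be the preimage of the segment from $0$ to $\zeta^j$. These arcs join $P$ to $P'$, have the same cyclic order at both ends, and form a spine of $X\setminus\{\infty\}$. For $i<j<i+n$, define a curve $y(i,j)\subset W$ as follows. It leaves $P'$ along $r_i$, goes counterclockwise around the removed disc at $P$ as far as $r_j$, and returns along $r_j$. For $i<j<k<i+n$, the curves $y(i,j)$, $y(j,k)$ and $y(i,k)$ are the three cycles of a graph as in Lemma~\ref{theta}, with equal cyclic orders. Put $y_j=y(j,j+1)$. Then $y_0,\ldots,y_{n-2}$ is a chain and $H(y_j)=y_{j\pm2}$. In particular, $c_0\cup y_0$ does not separate. By a change of coordinates we may assume that $c_0=c$ and $y_0=F(c)$.

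Let $G=\langle F,H\rangle$. The curve $c$ is good, hence so is $y_0$. Since $n$ is odd, all the $y_j$ are good, and by Lemma~\ref{theta} so are all the $y(i,j)$. The curves $y(j,j+1)$ and $y(j+1,j+n)$ are the two push-offs of the loop $r_j\cup r_{j+1}$ at $P$. These loops generate the fundamental group of the surface $\widehat W$ obtained by restoring the disc at $P$. As $T_c\in G$, it follows from (c) that $G$ contains the image of $\Pi=\ker(\Mod(W)\to\Mod(\widehat W))$.

We claim that $W$ is full. If $g=2$, the twists about $y_0,y_1$ generate $\Mod(\widehat W)$, and the claim follows. Let $g\geq3$. We know that $T_uT_v^{-1}\in G$ whenever $u,v,c$ bound a pair of pants on one particular side of $c$. Conjugating by $F$, we get the same statement for one side of $y_0$. The element $(T_{y_0}T_{y_1})^3\in G$ preserves $y_0$ and exchanges its sides, so the statement holds for both sides. Let $b$ be a boundary component of a neighborhood of $y_0\cup y_1\cup y_2$. Then $b,y_2,y_0$ bound a pair of pants, so $b$ is good. By (a), the twists about $b,y_0,\ldots,y_{n-2}$ generate $\Mod(\widehat W)$. This proves the claim.

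Thus every curve disjoint from $c$ is good. Applying $F$, we see that every curve disjoint from $F(c)$ is good. Choose curves on $\Sigma_g$ as in (a), with $a_1=c$ and $b=F(c)$. Each of them is disjoint from $c$ or from $F(c)$. Hence $G$ contains $\Mod_g$.
\end{proof}

The next lemma is a variant of the case analysis in \cite[Section~3]{LM}. For our purpose the two curves have to be disjoint in all cases.

\begin{lemma}\label{displace}
Let $g\geq2$ and let $F\in\Mod_g$ be a nontrivial periodic element which is not a hyperelliptic involution. Then some power of $F$ displaces a curve.
\end{lemma}

\begin{proof}
Passing to a power, we may assume that either $F$ has prime order and is not a hyperelliptic involution, or $F^2$ is a hyperelliptic involution. Realize $F$ by a diffeomorphism of the same order.

Suppose that $F^2$ is hyperelliptic. Then $F$ induces a rotation of order two of the sphere $\Sigma_g/\langle F^2\rangle$, and it moves at least four of the $2g+2$ branch points. Lifting an arc from the quotient by this rotation, we find an arc between two branch points which misses the others and is disjoint from its own image. Its preimage $c$ is disjoint from $F(c)$. Some branch point lies off the two arcs, so $c\cup F(c)$ does not separate.

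Now let $F$ have prime order $p$, and consider the covering $\Sigma_g\to O=\Sigma_g/\langle F\rangle$, with monodromy in $\Z/p$.

Suppose that $O$ has positive genus. Every one-holed torus in $O$ without branch points contains a nonseparating curve $\bar c$ with trivial monodromy. We can arrange that the monodromy on $O\setminus\bar c$ is nontrivial. Indeed, this is automatic if there is a branch point. Otherwise $O$ has genus at least two, and we choose the torus disjoint from a handle on which the monodromy is nontrivial. Then $\bar c$ has $p$ disjoint lifts whose union has connected complement, so $F$ displaces each of them.

Suppose that $O$ is a sphere and $p=3$. There are $g+2\geq4$ branch points. Either two of them have opposite monodromies, or three have equal monodromies. A circle enclosing just these points has three lifts, and each of its two sides has connected preimage. So $F$ displaces each lift.

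Suppose finally that $O$ is a sphere and $p\geq5$. There are at least three branch points. We can choose two of them with monodromies $\alpha,\beta$ such that $\alpha\neq\pm2\beta$. For $p\geq7$ any two will do, taken in a suitable order. For $p=5$ there are two with $\alpha=\pm\beta$. The preimage of an arc between them is a graph $\Gamma(p;\alpha,\beta)$ on which $F$ acts as the shift. Its complement is connected, because another branch point remains. So distinct cycles of the graph are not homologous modulo $2$.

The edges of $c=[e_0,e_\beta]$ are adjacent at the black vertex. At the white vertex they are $l$ positions apart, where $l\equiv\pm\beta/\alpha\pmod p$ and $1\leq l\leq(p-3)/2$. The power $F^{(l+1)\alpha}$ advances them by $l+1$ positions. Hence $c$ and its image have no common edge and cross at neither vertex, and this power displaces $c$.
\end{proof}

\begin{theorem}\label{periodic}
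Let $g\geq2$. A periodic element of $\Mod_g$ belongs to a generating pair if and only if it is neither the identity nor a hyperelliptic involution. The other generator can then be taken to be a root of degree $2g-1$ of a Dehn twist.
\end{theorem}

\begin{proof}
The excluded elements act on homology as $\pm I$. Together with any other element they generate an abelian, hence proper, subgroup of $\mathrm{Sp}(2g,\Z)$. For the remaining elements, apply Theorem~\ref{criterion} to the power given by Lemma~\ref{displace}.
\end{proof}

\section{Normal generators which belong to no generating pair}

Lanier and Margalit~\cite{LM} used a periodic symmetry to construct pseudo-Anosov elements all of whose odd powers are normal generators. We adapt their idea so as to control all the symmetries of the axis. We then use a ping-pong argument with projections, in the spirit of~\cite{CMM}.

Let $Y$ be the axis of a pseudo-Anosov element in Teichm\"uller space. Its stabilizer in $\Mod_g$ acts properly on the line $Y$, so it is virtually cyclic. Let $\mathbf Y$ be the set of translates of $Y$. For $Z\in\mathbf Y$ let $\pi_Z$ be the nearest point projection to $Z$, and put
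\[
d_Z(X,X')=\diam\bigl(\pi_Z(X)\cup\pi_Z(X')\bigr),\qquad X,X'\in\mathbf Y\setminus\{Z\}.
\]
These numbers are invariant under $\Mod_g$ and satisfy the triangle inequality. By \cite[Theorem~H and Examples~2.1(4)]{BBF}, which rest on Minsky's contraction theorem, there is $\theta>0$ such that:
\begin{itemize}
\item[(P0)] $d_Z(X,X)\leq\theta$ for $X\neq Z$;
\item[(P1)] for distinct $X,X',Z$, if $d_Z(X,X')>\theta$ then $d_{X'}(X,Z)\leq\theta$;
\item[(P2)] for any $X,X'$, only finitely many $Z$ have $d_Z(X,X')>\theta$.
\end{itemize}
In a sequence $(X_i)$ in $\mathbf Y$ with distinct consecutive terms, we call $d_{X_i}(X_{i-1},X_{i+1})$ the \emph{angle} at $X_i$. The sequence is \emph{straight} if all its angles exceed $3\theta$.

\begin{lemma}\label{straight}
The terms of a straight sequence are distinct. Moreover, $d_{X_i}(X_a,X_{i-1})\leq\theta$ for $a<i$, and $d_{X_i}(X_{i+1},X_b)\leq\theta$ for $i<b$. In particular, for $a<i<b$ the number $d_{X_i}(X_a,X_b)$ is at least the angle at $X_i$ minus $2\theta$, and so exceeds $\theta$.
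\end{lemma}

\begin{proof}
Fix $a$. We show by induction on $i>a$ that $X_i\neq X_a$ and $d_{X_i}(X_a,X_{i-1})\leq\theta$. For $i=a+1$ this is (P0). If it holds for $i$, then $d_{X_i}(X_a,X_{i+1})>2\theta$, and (P0) and (P1) give it for $i+1$. The second inequality is symmetric.
\end{proof}

\begin{lemma}\label{nomate}
Let $\Phi\in\Mod_g$ be pseudo-Anosov, and let $E$ be the stabilizer of its axis $Y$. Suppose that the elements of finite order in $E$ form a finite cyclic group $K$. Then for all large $N$, the element $\Phi^N$ belongs to no generating pair of $\Mod_g$.
\end{lemma}

\begin{proof}
No element $S\in E$ reverses $Y$, for otherwise all the elements $S\Phi^j$ would have finite order. So $K$ fixes $Y$ pointwise. Let $\tau$ be the translation length of $\Phi$. Take $N\geq2$ with $N\tau>42\theta$, put $F=\Phi^N$, and suppose that $\langle F,H\rangle=\Mod_g$. Then $H\notin E$.

Write $Y_j=H^jY$, and $\delta(i,j)=d_Y(Y_i,Y_j)$ when $Y_i,Y_j\neq Y$. Replacing $H$ by $F^kH$ leaves $Y_{-1}$ unchanged and translates $\pi_Y(Y_1)$ by $kN\tau$. So we may assume that $\delta(-1,1)\leq N\tau/2+2\theta$. Let $\Omega$ be the union of the sets $\pi_Y(Y_j)$ with $Y_j\neq Y$. We claim that
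\begin{equation}\label{omega}
\diam\Omega\leq N\tau/2+18\theta.
\end{equation}

If $\delta(-1,1)>3\theta$, the sequence $(Y_j)$ is straight, and \eqref{omega} follows from Lemma~\ref{straight}. Suppose that $\delta(-1,1)\leq3\theta$. It suffices to rule out an index $j$ with $\delta(1,j)>9\theta$. For such an index, $\delta(\pm1,j)>6\theta$. A list of steps $i_1,i_2,\ldots$ determines the sequence $Y_0,Y_{i_1},Y_{i_1+i_2},\ldots$, whose angles are $\delta(-i_t,i_{t+1})$.
\begin{itemize}
\item If $\delta(1,-j)>6\theta$, then $\delta(\pm1,-j)>3\theta$. The steps $1,j,-1,-j$ give a straight sequence from $Y_0$ to itself, contrary to Lemma~\ref{straight}.
\item If $\delta(1,-j)\leq6\theta$, then $\delta(j,-j)>3\theta$. Taking $m$ steps $-j$, one step $1$ and $m$ steps $j$ gives a straight sequence from $Y_0$ to $Y_1$. It contains $2m$ distinct lines $Z$ with $d_Z(Y_0,Y_1)>\theta$. For large $m$ this contradicts (P2).
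\end{itemize}
This proves \eqref{omega}.

An element of infinite order in $E$ is pseudo-Anosov with axis $Y$, so its centralizer lies in $E$. Since $H\notin E$, the group $K_0=\langle H\rangle\cap E$ is therefore contained in $K$. As $K$ is cyclic and normal in $E$, the element $F$ normalizes $K_0$. Hence $L=\langle F\rangle K_0$ is a group. Every element of $L\setminus\langle H\rangle$ translates $Y$ by at least $N\tau$, and $\Phi\notin L$.

Write
\[
\Phi=A_0B_1A_1\cdots B_mA_m,\qquad A_i\in L,\quad B_i\in\langle H\rangle,
\]
with $m\geq1$ minimal. Then $B_i\notin E$ for all $i$, and $A_i\notin\langle H\rangle$ for $0<i<m$. Put $X_0=Y$ and $X_i=A_0B_1\cdots A_{i-1}B_iY$. Consecutive terms are distinct, and by \eqref{omega} the angle at $X_i$ is
\[
d_Y(B_i^{-1}Y,\,A_iB_{i+1}Y)\geq N\tau-\diam\Omega>3\theta.
\]
So the sequence is straight. But $X_m=\Phi Y=X_0$, contrary to Lemma~\ref{straight}.
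\end{proof}

\begin{lemma}\label{exist}
For $g\geq4$ there are $R\in\Mod_g$ of order three and $\Phi$ as in Lemma~\ref{nomate} such that $\Phi R\Phi^{-1}=R^{-1}$.
\end{lemma}

\begin{proof}
Let $O$ be a sphere with $k=g+2$ marked points if $g$ is even, and a torus with $k=g-1$ marked points if $g$ is odd. Place the points in a disc. Give half of them monodromy $1\in\Z/3$ and the others monodromy $-1$, with trivial monodromy outside the disc. The resulting branched cover is $\Sigma_g$; let $R$ generate its deck group. A diffeomorphism supported in the disc and exchanging the two kinds of points lifts to an element $U$ with $URU^{-1}=R^{-1}$.

Masur and Smillie~\cite{MSm} proved that every list of singularity orders $\geq-1$ with sum $4\gamma-4$ and with an odd entry is realized by a pseudo-Anosov map in genus $\gamma$, with marked points at the poles, except for $(1,-1)$ and $(3,1)$. So $O$ has a pseudo-Anosov map whose quadratic differential has simple poles at $k-1$ of the marked points and a single zero, at the last one. This zero has order $k-5\geq1$ on the sphere and $k-1\geq3$ on the torus. A power of the map lifts to a pseudo-Anosov element $\Psi\in\Mod_g$ commuting with $R$.

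Let $Y$ be the axis of $\Psi$, let $\tau$ be its translation length, and let $\mathbf Y$ and $\theta$ be as above. The quadratic differential of $\Psi$ has exactly one multiple zero. The pointwise stabilizer of $Y$ acts by conformal automorphisms fixing this zero, so it is a finite cyclic group. The centralizer of $R$ is not virtually cyclic. Multiplying $U$ by one of its elements, we may therefore assume that $UY\neq Y$.

For a large integer $M$ put
\[
\Phi=\Psi^MU\,\Psi^{2M}U\,\Psi^{3M}U,
\]
so that $\Phi R\Phi^{-1}=R^{-1}$. Define $X_i$, $i\in\Z$, by
\[
X_0=Y,\quad X_1=\Psi^MUY,\quad X_2=\Psi^MU\Psi^{2M}UY,\quad X_{i+3}=\Phi X_i.
\]
Each pair $(X_i,X_{i+1})$ is a translate of $(Y,UY)$. By (P2) there is $D$, independent of $M$, with $d_Z(X_i,X_{i+1})\leq D$ for all $Z\neq X_i,X_{i+1}$. The angles at $X_0,X_1,X_2$ are $d_Y(U^{-1}Y,\Psi^{jM}UY)$ for $j=1,2,3$. They differ from $jM\tau$ by amounts bounded independently of $M$. Fix $M$ so large that these three angles are distinct and exceed $D+7\theta$. The sequence is then straight, and $\Phi$ has infinite order.

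We first show that if $Z\in\mathbf Y$ is not a term of the sequence, then
\begin{equation}\label{off}
d_Z(X_a,X_b)\leq D+2\theta\quad\text{for all }a<b.
\end{equation}
For each $i$, one of $d_{X_i}(Z,X_{i-1})$ and $d_{X_i}(Z,X_{i+1})$ exceeds $3\theta$. So one of the sequences $Z,X_i,X_{i-1},\ldots$ and $Z,X_i,X_{i+1},\ldots$ is straight. For $a\leq i\leq b$ this gives $d_Z(X_a,X_i)\leq\theta$ or $d_Z(X_i,X_b)\leq\theta$. Let $i$ be the largest index in $[a,b-1]$ satisfying the first inequality; it exists by (P0). Then $d_Z(X_{i+1},X_b)\leq\theta$, and \eqref{off} follows.

Let $E'$ be the group of all $S$ such that $S\Phi^lS^{-1}=\Phi^{\pm l}$ for some $l>0$. We claim that such an $S$ permutes the $X_i$. Suppose that $Z=SX_j$ is not a term of the sequence. For large $t$, Lemma~\ref{straight} gives
\[
d_Z(\Phi^{-lt}SX_0,\Phi^{lt}SX_0)=d_{X_j}(X_{-3lt},X_{3lt})>D+5\theta.
\]
The lines $\Phi^{lt}Z$, $t\in\Z$, are distinct. So (P2) gives $d_Z(\Phi^{lt}X_0,\Phi^{lt}SX_0)\leq\theta$ for large $|t|$. Hence $d_Z(X_{-3lt},X_{3lt})>D+3\theta$, contrary to \eqref{off}. The same applies to $S^{-1}$, which proves the claim.

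By Lemma~\ref{straight} and (P1), for distinct $a,i,b$ we have $d_{X_i}(X_a,X_b)>\theta$ exactly when $i$ lies between $a$ and $b$. So $S$ acts on the indices by a translation or a reflection. It also preserves the angles, which repeat three distinct values periodically. Therefore it translates the indices by a multiple of $3$. Thus $E'=\langle\Phi\rangle K$, where $K$ is the subgroup preserving every $X_i$. An element of $K$ preserves both $\pi_Y(X_{-1})$ and $\pi_Y(X_1)$. These bounded sets have disjoint convex hulls in $Y$, so the element fixes $Y$ pointwise. Hence $K$ is finite cyclic, and it is the set of elements of finite order in $E'$.

If a power of $\Phi$ fixed an essential curve $c$, then $T_c$ would lie in the virtually cyclic group $E'$ and have a nontrivial power in common with $\Phi$. Then $E'$ would contain the centralizer of $T_c$, and with it a copy of $\Z^2$. So $\Phi$ is pseudo-Anosov. The stabilizer of its axis is $E'$, and the lemma follows.
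\end{proof}

\begin{theorem}\label{counter}
For every $g\geq4$ there is a pseudo-Anosov element which normally generates $\Mod_g$ but belongs to no generating pair of $\Mod_g$.
\end{theorem}

\begin{proof}
Take $R$ and $\Phi$ from Lemma~\ref{exist}, and let $N$ be large and odd. The normal closure of $\Phi^N$ contains $\Phi^NR\Phi^{-N}R^{-1}=R$. By Theorem~\ref{periodic}, the quotient of $\Mod_g$ by this normal closure is cyclic, and so it is trivial because $\Mod_g$ is perfect. By Lemma~\ref{nomate}, $\Phi^N$ belongs to no generating pair.
\end{proof}

\end{document}
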